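\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\AGL}{AGL}\DeclareMathOperator{\Spin}{Spin}
\newtheorem{mtheorem}{Theorem}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{mremark}[mtheorem]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\begin{center}
{\LARGE\bf Derangements in two-orbit groups\\[4pt] with a primitive orbit}
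\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a finite permutation group with two nontrivial orbits, of lengths $n_1$ and $n_2$, which is primitive on the second. Ellis and Harper proved that $G$ has a derangement if $n_1$ divides $n_2$. We prove that it is enough for $n_1$ to divide $n_2^2$, or even $n_2^2\rad(n_2)$, and that this is best possible at every prime. The main step is the sharp form of their linear variant of Isbell's conjecture: if a finite group acts primitively on a set whose size is divisible by $p^v>1$, then in each nonzero $\F_p$-module of dimension at most $2v+1$ some derangement fixes a nonzero vector. This fails in dimension $2v+2$.
\end{abstract}

\section{Introduction}

Jordan showed in 1872 that a finite transitive group of degree at least two contains a \emph{derangement}, that is, an element without fixed points. A group with two nontrivial orbits need not contain one. This happens exactly when the group is covered by the conjugates of the two point stabilisers, as in the action of $A_4$ on the vertices and edges of a tetrahedron.

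Ellis and Harper \cite{EH} studied how the orbit lengths $n_1$ and $n_2$ bear on this. Their main theorem provides a derangement when $n_1$ divides $n_2$ and the action on the second orbit is primitive. They conjectured that primitivity is not needed when $n_1=n_2$. After further cases were settled in \cite{LPV}, the conjecture was proved by Anzanello and Eberhard \cite{AE}, who found a derangement whenever $(n_1,n_2-1)=(n_1-1,n_2)=1$. Their result does not contain the Ellis--Harper theorem, since $n_1-1$ and $n_2$ may have a common factor when $n_1$ divides $n_2$.

We determine how far the divisibility hypothesis in that theorem can be relaxed. Write $\rad(n)$ for the product of the distinct primes dividing $n$.

\begin{mtheorem}\label{main}
Let $G$ be a finite permutation group with exactly two orbits $\Omega_1$ and $\Omega_2$, of lengths $n_1,n_2>1$. Suppose that $G$ is primitive on $\Omega_2$ and that $n_1$ divides $n_2^2\rad(n_2)$. Then $G$ contains a derangement.
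\end{mtheorem}

In terms of coverings, we obtain the following.

\begin{mcorollary}
Let $H_1$ be a proper subgroup and $H_2$ a maximal subgroup of a finite group $G$. If $|G:H_1|$ divides $|G:H_2|^2$, then the conjugates of $H_1$ and $H_2$ do not cover $G$.
\end{mcorollary}

\begin{mremark}
Both hypotheses of Theorem~\ref{main} are sharp.
\begin{enumerate}
\item[(i)] For every prime $p$ there are infinitely many groups without derangements that are primitive on both orbits and in which $p$ divides $n_2$ and $n_1$ divides $p^2n_2^2$ (Example~\ref{sharp}). So $\rad(n_2)$ cannot be replaced by its square.
\item[(ii)] Primitivity cannot be weakened to quasiprimitivity, even if $n_1$ divides $n_2^2$ (Example~\ref{m11}). The group $A_4$ above has $(n_1,n_2)=(4,6)$, a pair to which Theorem~\ref{main} applies but neither of the earlier results does. We do not settle \cite[Question~4]{AE}, which asks for the pairs that force a derangement with no assumption on the actions.
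\end{enumerate}
\end{mremark}

\begin{mremark}
Let $f_1,f_2\in\mathbb{Z}[X]$ be monic and irreducible of degree at least two. Suppose that $\deg f_1$ divides $(\deg f_2)^2$ and that $\mathbb{Q}[X]/(f_2)$ has no proper subfield other than $\mathbb{Q}$. By Theorem~\ref{main} and the Chebotarev density theorem, $f_1f_2$ has no root modulo a positive proportion of primes.
\end{mremark}

As in \cite{EH}, the proof reduces to the cases where $G$ is almost simple or affine on $\Omega_1$. The first case rests on the classification of normal $2$-coverings of simple groups by Bubboloni, Spiga and Weigel \cite{BSW}. The second is a question about eigenvalues, a connection that also appears in \cite{GL,FPS}. It is answered by the next theorem, where $v_p$ denotes the $p$-adic valuation.

\begin{mtheorem}\label{linear}
Let a finite group $G$ act primitively on $\Omega$, let $p$ be a prime dividing $|\Omega|$, and let $V$ be a nonzero $\F_pG$-module with
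\[ \dim V\leqslant 2v_p(|\Omega|)+1. \]
Then some element of $G$ is a derangement on $\Omega$ and fixes a nonzero vector of $V$.
\end{mtheorem}

The linear variant of Isbell's conjecture in \cite{EH} assumes that $\dim V\leqslant v_p(|\Omega|)$. Example~\ref{sharp} shows that our bound cannot be increased by one, for any $p$.

We keep the plan of \cite{EH}: treat quasisimple groups first, and then reduce to them. The reduction there uses a theorem of Harper and Liebeck \cite{HL}, which extends work of Feit and Tits \cite{FT}. Ours is a direct argument in the spirit of \cite{FT} that compares $p$-parts of group orders. In the quasisimple case the larger bound admits many more modules. For the classical groups we handle them all at once, by finding a subgroup $\SL_2(q)$ that fixes a highest weight vector. The proofs depend on the Classification of Finite Simple Groups and on published tables, but involve no new computation.

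\medskip\noindent\textbf{Notation.} Simple groups and Aschbacher classes are named as in \cite{KL}. Element orders and maximal subgroups of individual small groups are taken from \cite{Atlas}.

\section{Preliminaries}

\subsection{Primitive groups}\label{ons}

We use the O'Nan--Scott Theorem \cite{LPS} in the following form. A finite primitive group is either affine, or has socle $T^k$ with $T$ nonabelian simple. In the latter case one of the following holds.
\begin{enumerate}
\item[(P)] The socle is the unique minimal normal subgroup, and it acts coordinatewise on $(T/M)^k$. Here $M$ is the intersection with $T$ of a core-free maximal subgroup of an almost simple group with socle $T$. The case $k=1$ is the almost simple case.
\item[(D)] Each simple factor is semiregular and the degree is $|T|^{k-l}$. Either $l=0$, or the group preserves a partition of the $k$ factors into $l$ parts of size $k/l\geqslant2$.
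\end{enumerate}
If there are two minimal normal subgroups, then both are regular.

\subsection{Two examples}

\begin{example}\label{sharp}
Let $q=p^f$, $H=\SL_2(q)$ and $V=\F_q^2$. If $p=2$, let $f\geqslant2$ and let $M$ be dihedral of order $2(q+1)$. If $p$ is odd, let $f$ be an odd prime and let $M=\SL_2(p)$. Then $M$ is maximal in $H$ and $v_p(|H:M|)=f-1$, so
\[ \dim_{\F_p}V=2v_p(|H:M|)+2. \]
An element of $H$ that fixes a nonzero vector is unipotent, and $M$ meets every unipotent class. (For odd $p$, a nonsquare in $\F_p$ remains a nonsquare in $\F_q$.) So Theorem~\ref{linear} fails in this dimension.

An affine map whose linear part fixes no nonzero vector has a fixed point. Hence $V{:}H$ has no derangement on $V\cup H/M$, although $n_1=q^2$ divides $p^2n_2^2$.
\end{example}

\begin{example}\label{m11}
An element of $\mathrm{M}_{11}$ has a conjugate in $\PSL_2(11)$ unless it has order $4$ or $8$, in which case it has a conjugate in $C_8$. The two coset actions are quasiprimitive, of degrees $12$ and $990$, and $12$ divides $990^2$.
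\end{example}

\subsection{Derangements and primes}

If $N\leqslant\Sym(\Omega)$ is transitive and $g\in\Sym(\Omega)$, then the elements of $Ng$ have one fixed point on average \cite[Lemma~2.3]{EH}. This gives the following.

\begin{lemma}\label{coset}
If $N$ is transitive and some element of $Ng$ does not have exactly one fixed point, then $Ng$ contains a derangement.
\end{lemma}

We also use the theorem of Fein, Kantor and Schacher \cite{FKS} that a transitive group of degree at least two has a derangement of prime-power order.

\subsection{Bounds for linear groups}

\begin{lemma}\label{sp}
Let $p\ne s$ be primes and let $e\geqslant1$. Then $v_p(|\Sp_{2e}(s)|)$ is at most $s^e$ if $p=2$, and at most $s^e/2$ if $p$ is odd.
\end{lemma}

\begin{proof}
If $p=2$, then the valuation is $e\,v_2(s^2-1)+v_2(e!)\leqslant es+e-1\leqslant s^e$.

Let $p$ be odd, let $o$ be the order of $s^2$ modulo $p$, and put $j=\lfloor e/o\rfloor$. The valuation is $j\,v_p(s^{2o}-1)+v_p(j!)$. The $p$-part of $s^{2o}-1$ divides $s^o\pm1$, so the valuation is at most $e\log_3(s+1)+(e-1)/2$. For $s=2$ we finish with $\lfloor(3e-1)/2\rfloor\leqslant2^{e-1}$, and for $s\geqslant3$ with $\log_3(s+1)\leqslant s/2$.
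\end{proof}

\begin{lemma}\label{subfield}
Let $q=q_0^k$ be a prime power with $k\geqslant2$, and let $\xi\in\overline{\F}_q$ have order $q+1$. Suppose that $y\in\GL_n(\overline{\F}_q)$ has eigenvalues $\xi$ and $\xi^{-1}$ with equal positive multiplicity, and that any other eigenvalue is $1$. Then no scalar multiple of $y$ is conjugate into $\GL_n(q_0)$ or $\GU_n(q_0)$.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $E=E^{-1}$ be the multiset of eigenvalues. Then $E^{q_0}=cE$ for some scalar $c$, and taking inverses gives $c^2E=E$. If $c^2\ne1$, then the two or three distinct eigenvalues form a coset of a group of order $2$ or $3$. This gives $\xi^4=1$ or $\xi^3=1$, contrary to $q+1\geqslant5$.

So $c=\pm1$ and $\pm\xi^{q_0}\in\{1,\xi,\xi^{-1}\}$. Thus $q+1$ divides $2q_0$ or $2(q_0\pm1)$. This is false for $q=4$, and $q+1>2q_0+2$ in all other cases.
\end{proof}

\section{The linear theorem}

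Throughout this section, $T$ is a nonabelian simple group, $\widetilde M$ is a core-free maximal subgroup of an almost simple group with socle $T$, and $M=\widetilde M\cap T$. Let $p$ be a prime dividing $|T:M|$, and put
\[ X=\bigcup_{t\in T}M^t,\qquad v=v_p(|T:M|),\qquad w=v_p(|T|). \]
By Jordan's theorem, $X\ne T$.

Let $H$ be a finite group with a given surjection onto $T^k$, where $k\geqslant1$. Call a nonzero $\F_pH$-module \emph{covered} if every element of $H$ that fixes a nonzero vector maps into $X^k$. A $p$-element always fixes a nonzero vector. So if a covered module exists, then $X$ contains every $p$-element of $T$, and in particular $w\geqslant v+1\geqslant2$.

\subsection{Base case for Theorem~\ref{linear}}

\begin{proposition}\label{base}
Let $H$ be quasisimple with $H/Z(H)=T$, and let $V$ be a faithful irreducible covered $\F_pH$-module of dimension $d$. Then $d\geqslant2v+2$.
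\end{proposition}

\begin{proof}
We begin with three observations.
\begin{enumerate}
\item[(a)] If $T$ has an element of order $p^c$, then $v\leqslant w-c$. In particular, it suffices to show that $d\geqslant2w$.
\item[(b)] If a prime $s\ne p$ divides $|T|$ but not $|M|$, then the order of $p$ modulo $s$ divides $d$. Indeed, a noncentral $s$-element of $H$ fixes no nonzero vector, so each of its irreducible constituents has dimension divisible by that order.
\item[(c)] If $v=1$ and $T\not\cong\PSL_3(p)$, then the result holds. Indeed, $p^2$ divides $|H|$, so $d\geqslant4$ by the list of subgroups of $\SL_3(p)$ \cite{BHR}.
\end{enumerate}

\medskip\noindent\emph{\textbf{Case 1.} $T=A_m$.}

If $m\leqslant7$, or if $m=8$ and $p$ is odd, then $v\leqslant1$ by (a), and (c) applies. For $m\geqslant9$ we have $d\geqslant m-2$ \cite[Proposition~5.3.7]{KL}. If also $p\geqslant5$, then $2w\leqslant(m-1)/2\leqslant d$. If $p=3$, then a $9$-cycle gives $v\leqslant(m-1)/2-2$, which suffices.

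Now let $p=2$ and $m\geqslant8$, so $M$ contains elements of cycle types $2^2$ and $4^2$. For $m\in\{8,9\}$, the maximal subgroups containing both have $v\leqslant1$.

For $m\geqslant10$ we must show that $v\leqslant m/2-2$. By Jordan's classification of primitive groups of minimal degree four, $\widetilde M$ is not primitive. If it is intransitive, then $|T:M|$ is a binomial coefficient and $v\leqslant\lfloor\log_2m\rfloor\leqslant m/2-2$. If it has $b$ blocks of size $a$, then
\[ v=b(\sigma(a)-1)+\sigma(b)-\sigma(m), \]
where $\sigma$ is the binary digit sum. As $v>0$, the number $a$ is not a power of $2$. Hence $\sigma(m)\geqslant2$, $\sigma(a)-1\leqslant a/3$ and $\sigma(b)\leqslant m/6$, which gives the bound.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|cccccccccc}
\hline
$p=2$&$\mathrm M_{12}$&$\mathrm M_{22}$&$\mathrm M_{23}$&$\mathrm J_2$&$\mathrm J_3$&Suz&$\mathrm{Fi}_{22}$&$\PSU_3(3)$&$\PSU_4(3)$&$\PSp_6(3)$\\ \hline
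$w$&6&7&7&7&7&13&17&5&7&9\\
$c$&3&3&3&3&3&3&4&3&3&3\\
$d\geqslant$&10&10&11&12&18&24&54&6&10&14\\ \hline
\end{tabular}

\medskip
\begin{tabular}{c|ccc}
\hline
$p=3$&Suz&$\Sp_6(2)$&$\Omega_8^+(2)$\\ \hline
$w$&7&4&5\\
$c$&2&2&2\\
$d\geqslant$&12&7&8\\ \hline
\end{tabular}
\caption{Here $T$ has an element of order $p^c$, and $d\geqslant2(w-c)+2$. The bounds on $d$ follow from \cite{HM}, taking fields of definition into account.}\label{small}
\end{table}

\medskip\noindent\emph{\textbf{Case 2.} $T$ is sporadic.}

The minimal degrees in \cite{Jansen} give $d\geqslant2w$, unless $(T,p)$ is in Table~\ref{small}, or $p=2$ and $T$ is $\mathrm M_{24}$, $\mathrm{Co}_2$ or $\mathrm{Co}_1$. The groups in the table are settled by (a). For the other three, suppose that $d\leqslant2v+1$. Then (a) and \cite{HM} force $d=11$, $22$ and $24$, respectively.

For $\mathrm M_{24}$, the order of $M$ is divisible by $11$ by (b), and $M$ has an element of order $8$. So $M$ is $\mathrm M_{23}$, $\mathrm M_{22}{:}2$ or $\mathrm M_{12}{:}2$, and $v\leqslant3$. For $\mathrm{Co}_2$, the order of $M$ is divisible by $11$ and $M$ has an element of order $16$. So $M$ is among $\PSU_6(2){:}2$, $2^{10}{:}\mathrm M_{22}{:}2$ and $\mathrm{HS}{:}2$, and $v\leqslant8$. For $\mathrm{Co}_1$, the order of $M$ is divisible by $23$. So $M$ is $\mathrm{Co}_2$, $\mathrm{Co}_3$ or $2^{11}{:}\mathrm M_{24}$, and $v\leqslant11$. In each case $d\geqslant2v+2$, a contradiction.

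\medskip
From now on $T$ is of Lie type over $\F_q$ and is not alternating. We regard $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSU_3(3)$ and $\PSL_2(8)$. Subject to this, we view $T$ as a group in characteristic $p$ whenever possible. Let $\ell$ be the rank and $\W$ the Weyl group of the ambient algebraic group.

\medskip\noindent\emph{\textbf{Case 3.} $p$ does not divide $q$.}

If $T=\PSL_2(q)$, then a Sylow $p$-subgroup has a cyclic subgroup of index at most $2$, so $v\leqslant1$. In general, the order formulae give $p^w\leqslant(q+1)^\ell|\W|_p$. Comparing this with the Landazuri--Seitz bounds \cite[Theorem~5.3.9]{KL} gives $d\geqslant2w$ outside a finite list of groups. Their exact orders show that the same bounds give $d\geqslant2w$ unless $w\leqslant2$, or $T=\PSL_2(q)$, or $(T,p)$ is one of the five pairs of Lie type in Table~\ref{small}. Now apply (a) and (c).

\medskip\noindent\emph{\textbf{Case 4.} $q=p^f$: highest weights.}

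Write $|T|_p=q^N$. By (a), we may assume that
\begin{equation}\label{dsmall} d<2Nf. \end{equation}
For types ${}^2B_2$, ${}^2G_2$ and ${}^2F_4$ we have $d\geqslant4f$, $7f$ and $26f$ respectively \cite[Remark~5.4.7]{KL}, whereas $N=2$, $3$ and $12$. For the Tits group, $d\geqslant26>2w$. So these groups do not arise, and $2N$ is the number of roots.

Since $O_p(H)=1$, we may regard $V$ as a module for the simply connected finite group of the type of $T$. Let $\tau$ be the diagram symmetry defining $T$, of order $u\in\{1,2,3\}$. We use Steinberg's theorems as in \cite[Section~5.4]{KL}. The module $V\otimes\overline{\F}_p$ is the sum of the $a$ distinct Galois conjugates of an irreducible module $L(\lambda)$, where $\lambda=\sum_{i=0}^{f-1}p^i\lambda_i$ and each $\lambda_i$ is $p$-restricted.

Extend the sequence by $\lambda_{i+f}=\tau\lambda_i$. Galois conjugation shifts this sequence, so $a$ is its least period, and $a$ divides $uf$. Put
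\[ g=(a,f),\qquad \nu=\sum_{i=0}^{g-1}p^i\lambda_i\ne0,\qquad D=\dim L(\nu). \]
If $i\equiv j\pmod g$, then $\lambda_i$ and $\lambda_j$ are conjugate under $\langle\tau\rangle$. Hence $d=aD^{f/g}\geqslant(a/g)fD$. If $\tau\nu\ne\nu$, then $a$ does not divide $f$, so $a/g=u$. Thus
\begin{equation}\label{dD} d\geqslant fD,\qquad\text{and}\qquad d\geqslant ufD\ \text{ if }\tau\nu\ne\nu. \end{equation}
In particular, $D<2N$.

\medskip\noindent\emph{\textbf{Case 4a.} $T$ is exceptional.}

By \cite{Lu}, the inequality $D<2N$ excludes $E_8$. In the other types it forces $L(\lambda)$ to be a tensor product of twists of minimal modules. For ${}^3D_4$ we get $D=8$ and $\tau\nu\ne\nu$, so $d\geqslant24f$, contrary to \eqref{dsmall}. For $F_4$, and for $G_2$ with $p$ odd, $L(\lambda)$ has a zero weight. Then every element has eigenvalue $1$, contrary to $X\ne T$.

Let $T=G_2(q)$ with $q\geqslant4$ even, so $d\geqslant6f$. A long root subgroup $\SL_2(q)$ fixes the highest weight vector, so its elements lie in $X$. Lemma~\ref{subfield}, applied on the $6$-dimensional module, shows that $M$ is not a subfield subgroup. Also $M$ has even index and contains an element of order $8$. By \cite[Table~8.30]{BHR}, $M$ is $\SL_3(q).2$ or $\SU_3(q).2$, or $q=4$ and $M=\mathrm J_2$. In each case $v=3f-1$, as required.

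Let $s_e$ be a primitive prime divisor of $p^{ef}-1$, so $s_e\equiv1\pmod e$. For $T=E_6^\pm(q)$, each of the subgroups $F_4(q)$ and $\Spin_{10}^\pm(q)$ fixes a nonzero vector in the minimal modules, and hence in $V$. So $|M|$ is divisible by $s_{12}$, by $s_8$, and by $s_5$ or $s_{10}$. In the lists of maximal subgroups in \cite{CST}, the first two primes leave only $F_4(q)$, and the third excludes it.

For $T=E_7(q)$, the subgroups of types $E_6(q)$ and ${}^2E_6(q)$ fix nonzero vectors, so $s_9s_{10}s_{18}$ divides $|M|$. By \cite[Theorem~8]{LS03}, $\widetilde M$ comes from a closed subgroup of positive dimension, or is a subfield subgroup, an exotic local subgroup or an almost simple group. Among the first three kinds, only the subgroups of type ${}^2E_6(q)\times(q+1)$ have order divisible by $s_{18}$, and their order is prime to $s_9$. So $\widetilde M$ is almost simple, say with socle $S$.

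If $S$ is not of Lie type in characteristic $p$, then it is listed in \cite{LS99}. The only candidate with two prime divisors congruent to $1$ modulo $18$, such as $s_9$ and $s_{18}$, is $\PSL_2(37)$, and its order is prime to $s_{10}$. Otherwise, by \cite{LS98,LS03}, $S$ has untwisted rank at most $3$ and is defined over a field of order $p^b\leqslant776$. Every prime $s\geqslant11$ dividing $|\mathrm{Aut}(S)|$ is then $p$ or divides $p^{12b}-1$. The primes $s_{10}$ and $s_{18}$ force $15$ to divide $b$, which is impossible.

\medskip\noindent\emph{\textbf{Case 4b.} $T$ is classical.}

Let $U$ be the natural module and let $n=\dim U$. We take $n\geqslant7$ for orthogonal groups, with $q$ odd if $n$ is odd.

\smallskip\emph{Step 1: a subgroup $\SL_2(q)$ fixes a nonzero vector.}
Let $J$ be the set of simple roots orthogonal to $\nu$, so $D\geqslant|\W:\W_J|$. Call a $\tau$-orbit of simple roots \emph{admissible} unless it is the short root of $B_\ell$ or the orbit of length two in ${}^2D_\ell$. Suppose that $J$ contains no admissible orbit.
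\begin{itemize}
\item In the untwisted types $A_\ell$, $C_\ell$ and $D_\ell$, we have $D\geqslant|\W|\geqslant2N$.
\item In type $B_\ell$, we have $D\geqslant2^{\ell-1}\ell!\geqslant2N$.
\item In type ${}^2D_\ell$, we have $D\geqslant2^{\ell-3}\ell!\geqslant2N$.
\item For $\PSU_n(q)$ with $n\geqslant4$, we have $|J|\leqslant n-3$, so $D\geqslant n!/(n-2)!=2N$.
\item For $\PSU_3(q)$, either $J$ is empty and $D\geqslant6$, or $\tau\nu\ne\nu$ and $D\geqslant3$.
\end{itemize}
Each case contradicts \eqref{dsmall} and \eqref{dD}. So $J$ contains an admissible orbit. Since $\nu\ne0$, the group $T$ is not $\PSL_2(q)$ or $\PSU_3(q)$.

This orbit is also orthogonal to $\lambda$. Hence the corresponding subgroup $\SL_2(q)$, $\SL_2(q^2)$ or $\SU_3(q)$ fixes the highest weight vector. It contains a subgroup $Y\cong\SL_2(q)$ that acts on $U$ as a sum of one or two natural modules and a trivial module. The image of $Y$ lies in $X$. By Lemma~\ref{subfield}, $M$ is not a subgroup of the same classical type over a subfield, nor a subgroup of type $\GU_n(q^{1/2})$ in $\PSL_n(q)$.

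We also know that $M$ is not parabolic, since $v>0$. If $T=\Sp_4(q)$ with $q$ even, then \cite[Table~8.14]{BHR} leaves three possibilities. The group $\mathrm{Sz}(q)$ misses a class of involutions. The groups $(q\pm1)^2{:}D_8$ and $(q^2+1){:}4$ have order prime to one of $q-1$ and $q+1$, so they miss an element of $Y$. The groups $\mathrm O_4^\pm(q)$ and their images under automorphisms have $v=2f-1$, while $d\geqslant4f$. So we exclude this $T$ from now on.

By Aschbacher's theorem, in the form used in \cite{BG16}, $\widetilde M$ lies in one of the classes $\C_1,\dots,\C_8,\mathcal S$, or in the class $\mathcal N$ of novelties for $\mathrm P\Omega_8^+(q)$. As $M$ meets every unipotent class, it contains elements with the following Jordan types on $U$:
\[
\begin{array}{ll}
\text{linear or unitary:}&(n),\ (n-1,1),\ (2,1^{n-2});\\
\text{symplectic:}&(n),\ (n-2,1^2),\ (2,1^{n-2});\\
\text{orthogonal, $p$ odd:}&(j,1^{n-j})\text{ for every odd }j\leqslant n;\\
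\text{orthogonal, $p=2$:}&(n-2,2),\ (n-4,4),\ (n-4,2,1^2).
\end{array}
\]

\smallskip\emph{Step 2: the class $\C_1$.}
These Jordan types show that $M$ fixes the summands of no proper direct decomposition of $U$, except possibly one with dimensions $1$ and $n-1$ when $T$ is orthogonal and $n$ is even. So if $\widetilde M\in\C_1$, then $T=\mathrm P\Omega_n^\pm(q)$ with $n$ even, and $M$ is the stabiliser of a nonsingular $1$-space. Here $v=(n/2-1)f$ and $d\geqslant nf$, as required.

\smallskip\emph{Step 3: the class $\C_2$.}
Suppose that $M$ permutes the summands of a decomposition of $U$ into subspaces of dimension $m\leqslant n/2$. Consider an orbit of length $p^i$ of a unipotent element on the summands. The Jordan block sizes on its span are $p^i$ times those of a unipotent $m\times m$ matrix. In particular, any block size exceeding $n/2$ is divisible by $p$. By the list above, this is impossible unless $p=2$ and $T$ is symplectic or orthogonal. Note also that if $p=2$ and $m\leqslant2$, then all block sizes are powers of $2$.

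Let $T$ be symplectic, so $n\geqslant6$. In type $(n-2,1^2)$, the large block comes from an orbit spanning exactly $n-2$ dimensions. So $m\leqslant2$, and both $n$ and $n-2$ are powers of $2$, which is absurd.

Let $T$ be orthogonal, so $n\geqslant8$. In type $(n-2,2)$, the large block comes from an orbit spanning $n-2$ or $n$ dimensions. In the first case $m\leqslant2$, so $n-2$ and $n-4$ are powers of $2$, which is absurd. In the second case there are two summands, and the square of the element has type $(n/2-1,1)$ on each. An element of type $(n-4,2,1^2)$ fixes both summands, so $n=8$ and it has types $(4)$ and $(2,1^2)$ on them. The summands are therefore not dual to each other, so they are nondegenerate. But type $(3,1)$ does not occur in $\mathrm O_4^\pm(q)$ for even $q$.

\smallskip\emph{Step 4: the other classes.}
Let $T$ be orthogonal. If $\widetilde M$ lies in $\C_3$, $\C_4$, $\C_6$, $\C_7$, $\mathcal N$ or $\mathcal S$, and $p$ divides $|T:M|$, then some element of order $p$ in $T$ has no conjugate in $M$. This is contained in \cite[Theorems~5.3.1, 5.4.1, 5.6.1, 5.7.1 and 5.9.1]{BG16} and \cite[Theorem~1]{BG18}, and is used in the same way in \cite[Section~3.1]{EH}. The class $\C_5$ was excluded in Step~1, so the orthogonal groups are done.

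Let $T$ be linear, unitary or symplectic. The members of $\C_3$, $\C_4$, $\C_6$ and $\C_7$ contain no transvections, and nor do the subgroups of type $\mathrm O_n(q)$ with $q$ odd. Subgroups of type $\Sp_n(q)$ in linear and unitary groups have no element of type $(n-1,1)$. By Step~1, the only geometric subgroup left is $\mathrm O_n^\pm(q)<\Sp_n(q)$ with $q$ even. Here $v=nf/2-1$ and $d\geqslant nf$, as required.

Finally let $\widetilde M\in\mathcal S$. The transvections in the preimage of $M$ generate a normal subgroup that contains its quasisimple residual, and so is irreducible. By Kantor's theorem \cite{Ka} (see \cite[Theorem~1.4]{Eb}), an irreducible group generated by transvections in dimension $n\geqslant3$ is classical or monomial, or else $p=2$ and it is $S_{n+1}$, $S_{n+2}$, $3.A_6$ with $n=3$, or $3.\PSU_4(3).2$ with $n=6$. This leaves three possibilities.
\begin{itemize}
\item $T=\Sp_n(2)$ and $M\leqslant S_{n+2}$, with $n\geqslant8$. Here $T$ has $\lfloor3n/4\rfloor$ classes of involutions, while $S_{n+2}$ has only $n/2+1$.
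\item $T=\PSL_3(4)$ and $M=A_6$. Here $T$ has three classes of elements of order $4$, while $M$ has one.
\item $T=\PSU_6(2)$ and $M=\PSU_4(3).2$. Here $v=7$ and $d\geqslant12$ by \eqref{dD}. Applying (b) with $s=11$ gives $d\geqslant20$.
\end{itemize}
The first two cannot occur, and the third satisfies the bound.
\end{proof}

\subsection{Reduction for Theorem~\ref{linear}}

\begin{proposition}\label{reduction}
Let $\gamma\colon H\to T^k$ be surjective and let $V$ be a covered $\F_pH$-module. Then $\dim V\geqslant2kv+2$.
\end{proposition}

\begin{proof}
Among counterexamples for all $k$, choose one with $d=\dim V$ minimal, and then with $|H|$ minimal. Then $V$ is irreducible. The kernel of the action maps to a normal subgroup of $T^k$ contained in $X^k$, and this subgroup is trivial as $X\ne T$. So $V$ is faithful. No proper subgroup of $H$ maps onto $T^k$, so $H$ is perfect and $K=\ker\gamma$ lies in the Frattini subgroup. Thus $K$ is a nilpotent $p'$-group.

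\smallskip\emph{The imprimitive case.}
Suppose that $H$ permutes the summands of $V=V_1\oplus\dots\oplus V_t$, where $t\geqslant2$, and let $B$ be the kernel of this permutation action. Then $B\gamma$ is the product of $i$ of the simple factors, for some $i\geqslant0$. The group $T^{k-i}$ is a section of $S_t$, so
\[ (k-i)w\leqslant v_p(t!)\leqslant\frac{t-1}{p-1}. \]
If $i\geqslant1$, then $V_1$ is a covered module for $B\to T^i$. By minimality,
\[ d=t\dim V_1\geqslant(k-i+1)(2iv+2)\geqslant2kv+2. \]
If $i=0$ and $p$ is odd, then $d\geqslant t>2kw$. If $i=0$ and $p=2$, then $\dim V_1\geqslant2$, since otherwise $V$ would be a permutation module and hence reducible. So $d\geqslant2t>2kw$. As $w\geqslant v+1$, each case is a contradiction.

\smallskip\emph{The primitive case.}
Now every normal subgroup of $H$ acts homogeneously on $V$. Hence every abelian normal subgroup is cyclic, and so is central because $H$ is perfect. Put $Z=Z(H)=Z(K)$. By P.~Hall's theorem on groups of symplectic type, each Sylow subgroup of $K$ is a central product of a cyclic group and an extraspecial or trivial group. So $K/Z$ is a product of symplectic spaces $\F_s^{2e_s}$ for distinct primes $s\ne p$. Every faithful irreducible $\overline{\F}_pK$-module has dimension $m=\prod_ss^{e_s}$.

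The group $C_H(K)/Z$ is isomorphic to a normal subgroup $T^a$ of $T^k$. So $C_H(K)$ is a central product of $Z$ and quasisimple groups $H_1,\dots,H_a$. An automorphism of $K$ that is trivial on $Z$ and on $K/Z$ is inner. Hence $H/KC_H(K)\cong T^{k-a}$ embeds in $\prod_s\Sp_{2e_s}(s)$, and Lemma~\ref{sp} gives
\begin{equation}\label{m}
(k-a)w\leqslant m\quad\text{if }p=2,\qquad (k-a)w\leqslant m/2\quad\text{if $p$ is odd}.
\end{equation}

Take an irreducible constituent $U_0\otimes U_1\otimes\dots\otimes U_a$ of $V\otimes\overline{\F}_p$ for the central product $KH_1\cdots H_a$. By homogeneity each factor is faithful, so $\dim U_0=m$ and $\dim U_i\geqslant2$ for $i\geqslant1$. All Galois conjugates of this constituent occur in $V\otimes\overline{\F}_p$.

Suppose that $a=0$. Then $d\geqslant m>1$. If $p=2$, then $Z$ acts on $U_0$ by a nontrivial character, so there are at least two conjugates and $d\geqslant2m$. For every $p$, \eqref{m} now gives $d\geqslant2kw\geqslant2kv+2$.

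Suppose that $a\geqslant1$. An irreducible $\F_pH_1$-submodule of $V$ is faithful and covered, so its dimension $d_1$ is at least $2v+2$ by Proposition~\ref{base}. The module $U_1$ has $d_1/\dim U_1$ Galois conjugates, so $d\geqslant d_1\,2^{a-1}m$. Since $w\geqslant2$, \eqref{m} gives $m\geqslant k-a+1$. Therefore
\[ d\geqslant(2v+2)\,a\,(k-a+1)\geqslant(2v+2)k. \]
This final contradiction completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{linear}}

If the group induced on $\Omega$ is affine or of type (D), then its socle contains a derangement of order $p$. This lifts to a $p$-element of $G$, which fixes a nonzero vector of $V$.

Otherwise the induced group has type (P), and $v_p(|\Omega|)=kv$. Let $H$ be the preimage in $G$ of the socle $T^k$. An element of $H$ has a fixed point on $\Omega$ exactly when it maps into $X^k$. Since $\dim V\leqslant2kv+1$, Proposition~\ref{reduction} shows that $V$ is not a covered $H$-module. This is the required conclusion.\qed

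\section{Proof of Theorem~\ref{main}}

\subsection{Almost simple groups}

\begin{proposition}\label{as}
Let $G$ be almost simple with socle $T$, and let $G$ act faithfully and primitively on sets $\Omega_1$ and $\Omega_2$ of sizes $n_1$ and $n_2$. If every prime dividing $n_1$ divides $n_2$, then $T$ contains a derangement on $\Omega_1\cup\Omega_2$.
\end{proposition}

\begin{proof}
Suppose not. We will find a prime dividing $n_1$ but not $n_2$. Let $K_i$ be the stabiliser in $T$ of a point of $\Omega_i$. Then $n_i=|T:K_i|$, and the stabiliser of this point in $G$ is $N_G(K_i)$. Let $M_i$ be a maximal subgroup of $T$ containing $K_i$. The conjugates of $M_1$ and $M_2$ cover $T$. By the main theorems of \cite{BSW}, up to automorphisms, $\{M_1,M_2\}$ is one of the pairs $\{A,B\}$ in Table~\ref{cover}.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{lllll}
\hline
$T$&$A$&$B$&$s_A$&$s_B$\\ \hline
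$A_5$&$S_3$, $A_4$&$D_{10}$&5&3\\
$A_6$&$S_4$, $3^2{:}4$&$A_5$&5&--\\
$A_7$&$S_5$&$\SL_3(2)$&7&5\\
$A_8$&$(A_5\times3){:}2$&$\AGL_3(2)$&7&5\\
$\mathrm M_{11}$&$\mathrm M_{10}$, $\mathrm M_9{:}2$, $2.S_4$&$\PSL_2(11)$&11&--\\
${}^2F_4(2)'$&$2.[2^8]{:}5{:}4$&$\PSL_3(3){:}2$, $\PSL_2(25)$&13&--\\
$\PSL_2(7)$&$S_4$&Borel&7&--\\
$\PSL_3(4)$&parabolic&$\SL_3(2)$&7&5\\
$\PSU_3(3)$&Borel, $\GU_2(3)$&$\PSL_2(7)$&7&--\\
$\PSU_3(5)$&Borel&$A_7$&7&--\\
$\PSU_4(2)$&$\GU_3(2)$&$S_6$, $2^4{:}A_5$&5&--\\
$\PSU_4(3)$&$P_1$&$A_7$, $\PSL_3(4)$&7&--\\
$\PSL_2(q)$, $q>9$ odd&$D_{q+1}$&Borel&$t_-$&$t_+$\\
$\PSL_2(q)$, $q>4$ even&$D_{2(q+1)}$&Borel, $D_{2(q-1)}$&$t_-$&$t_+$\\
$\PSL_3(q)$, $q\ne2,4$&parabolic&$\GL_1(q^3).3$&$r_3$&--\\
$\PSL_4(q)$, $q\geqslant3$&$P_1$, $P_3$&$\GL_2(q^2).2$&$r_4$&$r_3$\\
$\PSU_3(q)$, $q=3^a>3$&$\GU_2(q)$&$(q^2-q+1){:}3$&$r_6$&$t_-$\\
$\PSU_4(q)$, $q\geqslant3$&$\GU_3(q)$&$P_2$&$r_4$&$r_6$\\
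$\Sp_{2m}(q)$, $q$ even, $m\geqslant2$&$\mathrm O^+_{2m}(q)$&$\mathrm O^-_{2m}(q)$&$r_{2m}$&--\\
$\PSp_6(q)$, $q=3^a$&$\Sp_2(q)\times\Sp_4(q)$&$\Sp_2(q^3).3$&$r_3$&$r_4$\\
$G_2(q)$, $q\geqslant4$ even&$\SL_3(q).2$&$\SU_3(q).2$&$r_6$&$r_3$\\
$F_4(q)$, $q=3^a$&${}^3D_4(q).3$&$\Spin_9(q)$&$r_8$&$r_{12}$\\ \hline
\end{tabular}
\caption{Normal $2$-coverings of simple groups by maximal subgroups, with classical subgroups given by type. Here $r_e$ is a primitive prime divisor of $q^e-1$ and $t_\pm$ is an odd prime divisor of $q\pm1$, when these exist. If $q$ is a Fermat prime, then $t_-=q$.}\label{cover}
\end{table}

In the table, $s_A$ is a prime divisor of $|T|$ that does not divide $|A|$ and for which $T$ has cyclic Sylow subgroups, and similarly for $s_B$. If $M_1$ has such a prime $s$, then a generator of a Sylow $s$-subgroup must lie in a conjugate of $K_2$. So $s$ divides $n_1$ but not $n_2$. Four cases remain.

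\smallskip(i) \emph{$T=\PSL_2(q)$, $q$ is a Mersenne prime and $M_1$ is a Borel subgroup.} Then $K_2$ contains a cyclic group of order $(q+1)/2$, and contains it properly because $K_2=N_T(K_2)$. Hence $n_2$ is odd, while $n_1$ is even.

\smallskip(ii) \emph{$T=\PSL_3(q)$ and $M_1$ has type $\GL_1(q^3).3$.} Then $n_1$ is divisible by $2$ and by the characteristic. By \cite[Table~8.3]{BHR}, $K_2$ is parabolic or of type $\GL_2(q)$. In the first case $n_2$ is prime to $q$. In the second, $q$ is odd, as otherwise neither subgroup has an element of order $4$. So $n_2=q^2(q^2+q+1)$ is odd.

\smallskip(iii) \emph{$T=\Sp_{2m}(q)$ and $M_1=\mathrm O_{2m}^-(q)$.} If $m=2$ and $G$ involves a graph automorphism, then $K_1=(q^2+1){:}4$ and $K_2=(q\pm1)^2{:}D_8$ by \cite[Table~8.14]{BHR}. Both orders are prime to $q\mp1$, which is impossible.

So $G$ permutes the quadratic forms that polarise to the symplectic form. A Singer cycle of $\GL_m(q)<T$ fixes no nonzero vector, so it fixes exactly one of these forms, and that form has plus type. It therefore has a conjugate in $K_2$. Hence $K_2$ fixes a unique form, which $N_G(K_2)$ also fixes, and so $K_2=M_2$. Now $q^m-1$ divides $n_1$ and is prime to $n_2=q^m(q^m+1)/2$.

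\smallskip(iv) \emph{$T$ and $|T:M_1|$ are as in Table~\ref{last}.} In each row, $T$ has an element of the stated order and $M_1$ does not, so $K_2\leqslant M_2$ contains one. The lists of maximal subgroups of the almost simple groups with socle $T$ then leave the stated values of $n_2$. Each value misses a prime divisor of $|T:M_1|$.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\hline
$T$&$|T:M_1|$&order&$n_2$\\ \hline
$A_6$&6&4&10, 15, 45\\
$\mathrm M_{11}$&12&8&11, 55, 165\\
$\PSU_3(3)$&36&8&28, 63\\
$\PSU_3(5)$&50&8&126\\
$\PSU_3(9)$&194400&80&5913\\
$\PSU_4(2)$&27, 36&9&40\\
$\PSU_4(3)$&162, 1296&9&280\\
$\Sp_6(2)$&36&9&28\\
${}^2F_4(2)'$&1600, 2304&16&1755\\ \hline
\end{tabular}
\caption{The remaining cases in Proposition~\ref{as}.}\label{last}
\end{table}

\subsection{Affine groups}

\begin{proposition}\label{affine}
Theorem~\ref{main} holds if $G=V{:}H$ is a faithful primitive affine group on $\Omega_1=V$ and $V$ acts trivially on $\Omega_2$.
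\end{proposition}

\begin{proof}
Write $|V|=p^d$. By hypothesis, $p$ divides $n_2$ and $d\leqslant2v_p(n_2)+1$, and $H$ is primitive on $\Omega_2$. Theorem~\ref{linear} gives an element $h\in H$ that is a derangement on $\Omega_2$ and for which $h-1$ is singular on $V$. Choose $b\in V$ outside the image of $h-1$. Then $x\mapsto xh+b$ has no fixed point on either orbit.
\end{proof}

\subsection{Completion of the proof}

The first reductions follow \cite[Section~4]{EH}. Replacing $\Omega_1$ by a system of maximal blocks replaces $n_1$ by a divisor greater than $1$. After factoring out the kernel of the action on the union, we may therefore assume that $G$ is primitive on both orbits.

Suppose that the kernel $N_1$ of the action on $\Omega_1$ is nontrivial. Then it is transitive on $\Omega_2$. By \cite{FKS}, for some prime $r$ there is an $r$-element $g\in G$ that is a derangement on $\Omega_1$. The prime $r$ divides $n_1$, and hence $n_2$, so $g$ does not have exactly one fixed point on $\Omega_2$. By Lemma~\ref{coset}, the coset $N_1g$ contains a derangement. So we may assume that $G$ is faithful on $\Omega_1$.

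If $n_2$ is a power of a prime $p$, then so is $n_1$, and a Sylow $p$-subgroup of $G$ is transitive on both orbits. Its two point stabilisers lie in maximal subgroups. These are normal and cannot cover it, so there is a derangement. We may thus assume that the action on $\Omega_2$ is not affine. Every normal subgroup of $G$ that induces a soluble group on $\Omega_2$ then acts trivially there. By Proposition~\ref{affine}, we may assume that $G$ has socle $T^k$ with $T$ nonabelian simple.

Suppose that some minimal normal subgroup $N$ is transitive on $\Omega_2$. If $N$ is regular on $\Omega_1$, then Jordan's theorem gives a derangement in $N$. Otherwise $N=T^k$ is the unique minimal normal subgroup, and $G$ is faithful on both orbits. For $k=1$, apply Proposition~\ref{as}.

Let $k\geqslant2$. If both actions have type (P), take an element of $T^k$ whose first coordinate is a derangement for the first action and whose second coordinate is a derangement for the second. Otherwise, take a nontrivial element of the first factor, chosen to be a derangement for the action of type (P) if there is one. In each case we obtain a derangement on both orbits.

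It remains to assume that $T^k$ acts trivially on $\Omega_2$. Let $P\leqslant S_k$ be the group that $G$ induces on the simple factors. The kernel of $G\to P$ is soluble modulo $T^k$, so it acts trivially on $\Omega_2$. Hence $n_2$ divides $|P|$. Also $P$ is insoluble, so $k\geqslant5$. For each prime $r$ we have
\begin{equation}\label{top}
v_r(n_1)\leqslant2v_r(|P|)+1\leqslant\frac{2(k-1)}{r-1}+1.
\end{equation}

Suppose that the action on $\Omega_1$ has type (D), so $n_1=|T|^{k-l}$. By Burnside's theorem, some prime $r\geqslant5$ divides $|T|$. Then \eqref{top} gives $k-l\leqslant(k+1)/2$, which forces $k=2l$. Now $P\leqslant S_2\wr S_l$, so $v_r(|P|)\leqslant(l-1)/4$. The first inequality in \eqref{top} gives $l\leqslant(l+1)/2$, contrary to $k\geqslant5$.

So the action has type (P), with $n_1=a^k$ and $a\geqslant5$. By \eqref{top}, $a$ is not divisible by $4$, by $9$, or by a prime $r\geqslant5$. Hence $a=6$, the group $T$ is $2$-transitive on six points, and $G\leqslant S_6\wr S_k$. Every coset of $T$ in $S_6$ contains an element fixing two points, and so contains a derangement by Lemma~\ref{coset}.

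Choose $g\in G$ that is a derangement on $\Omega_2$, and choose one of its cycles on the $k$ coordinates. After multiplying $g$ by an element of $T^k$, the product of its components along this cycle is a derangement of the six points. Then $g$ has no fixed point on $\Omega_1$ or on $\Omega_2$.\qed

\end{document}
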